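\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\begin{document}

\title[Lacunary averages near $L^1$]{Lacunary averages over curved hypersurfaces near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lacunary maximal operator of a curved hypersurface is of weak type $L\log\log\log L$, and that the associated square function is of weak type $L(\log\log L)^{1/2}$. The second bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq 2$, and let $\Sigma\subset\R^d$ be a smooth hypersurface whose Gaussian curvature does not vanish to infinite order at any point. By a \emph{density} we mean a smooth, compactly supported multiple of surface measure on $\Sigma$. Fix a density $\mu$, let $\mu_k$ be its image under $x\mapsto 2^kx$, and set
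$$ S_\infty f=\sup_{k\in\Z}|\mu_k*f|,\qquad S_qf=\Bigl(\sum_{k\in\Z}|\mu_k*f|^q\Bigr)^{1/q}\quad(2\leq q<\infty).$$
When $q<\infty$ we always assume that $\int d\mu=0$. All constants may depend on $\mu$ and $q$. We say that $S_q$ is of \emph{weak type $\Phi(L)$} if
$$ |\{S_qf>\lambda\}|\leq C\int\Phi(C|f|/\lambda)\qquad\text{for all $f$ and all $\lambda>0$.}$$

For a translation invariant operator on a compact symmetric space, the theorem of Yano \cite{yano} and its converse by Tao \cite{tao} identify the bounds from $L\log^rL$ to $L^1$ with the growth of the $L^p$ operator norms as $p\to1$. Pointwise convergence is governed by weak type bounds, and these can be much better than extrapolation suggests. Averages over hypersurfaces are the standard test case. Christ and Stein \cite{cs} reached $L\log L$ for such operators by extrapolation, and Seeger, Tao and Wright \cite{stw} proved weak type $L\log\log L$ for the maximal and singular integral operators of every $\Sigma$ as above. For the sphere, Cladek and Krause \cite{ck} improved the maximal estimate to $L\log\log\log L\,(\log\log\log\log L)^{1+\eps}$. In the other direction, the recent preprint \cite{fail} shows that the lacunary spherical maximal operator is not of weak type $(1,1)$.

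Write
$$\Phi_\infty(u)=u\log\log\log(100+u),\qquad \Phi_q(u)=u\,(\log\log(100+u))^{1/q}.$$

\begin{theorem}\label{main}
Let $\Sigma$ and $\mu$ be as above. For every $2\leq q\leq\infty$, the operator $S_q$ is of weak type $\Phi_q(L)$.
\end{theorem}

For finite $q$ this is the exact endpoint.

\begin{theorem}\label{sharp}
There is a density $\mu$ of mean zero on the unit sphere with the following property. If $2\leq q<\infty$ and $\Phi$ is a Young function with $\Phi(u)=o(\Phi_q(u))$ as $u\to\infty$, then $S_q$ is not of weak type $\Phi(L)$.
\end{theorem}

Thus, for isotropic dilations, the maximal theorem of \cite{stw} improves by a whole iteration of the logarithm on its full class of hypersurfaces. On the sphere, the gain over \cite{ck} is the removal of the last factor. We do not prove that $\Phi_\infty$ is optimal; the exact endpoint for the maximal operator remains open.

The proof rests on the following principle. A point $y$, together with a point $t$ of the surface, sends the mass $f(y)$ to one location at each scale $2^k$. If $f$ is concentrated near the tangent plane of $t$ through $y$, this location lies in a small exceptional set. If it is not, the mass can be estimated in $L^2$. An isotropic dilation does not turn the tangent plane, so one number $D(y,t)$ measures this concentration for all the relevant $k$ at once. Each pair $(y,t)$ therefore has its own critical scale, and only a few scales near it need be estimated in $L^1$.

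The stopping time argument of Section 3 and the Fourier estimate of Lemma \ref{fourier} are versions of arguments of Christ \cite{christ} and of \cite{stw}. The idea of discarding heavy plates along a doubly exponential sequence of widths is taken from \cite{ck}. We add the quantity $D(y,t)$ and a telescoping inequality which restores cancellation after the heavy plates have been removed. The selection of directions in \eqref{good} is a dyadic form of Solyanik's estimate \cite{sol}.

By the usual density argument we obtain

\begin{corollary}
If $f$ is locally in $L\log\log\log L$ and $\int d\mu=1$, then $\mu_k*f\to f$ almost everywhere as $k\to-\infty$.
\end{corollary}

\section{The main lemma}

We write $A\lesssim B$ if $A\leq CB$ for a constant $C$. We put $n=d-1$ and $x=(x',x_d)$, and let $B_sf(x)$ be the average of $f$ over the ball of radius $s$ about $x$. Fix a density $\bar\mu\geq|\mu|$ which is strictly positive on $\supp\mu$.

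We recall a standard consequence of the curvature hypothesis. For any density $\nu$ and any $R\geq1$ one can write
\begin{equation}\label{split}
\nu=\nu'+\nu'',\qquad |\widehat{\nu'}(\xi)|\lesssim R^C(1+|\xi|)^{-n/2},\qquad \|\nu''\|\lesssim R^{-1}.
\end{equation}
Indeed, on a compact part of $\Sigma$ the set where the curvature is $O(\eps)$ has measure $O(\eps^c)$. Cut this set out smoothly. The stationary phase bound for the rest \cite[Chapter VIII]{stein} has a constant polynomial in $1/\eps$.

Taking $R$ to be a small power of $|\xi|$ gives $|\hat\nu(\xi)|\lesssim|\xi|^{-c}$. Hence, by \cite{dr}, the maximal operator of $\nu$ is bounded on $L^2$, and so is its square function if $\int d\nu=0$.

Let $M_0$ be a large integer constant. The heart of the paper is

\begin{lemma}\label{key}
Let $M\geq M_0$ be an integer. Let $f$ be an integrable Borel function with $0\leq f\leq2^{2^M}$, such that
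\begin{equation}\label{growth}
\int_{|y-x|\leq\rho}f(y)\,dy\lesssim\rho+\rho^d\qquad(x\in\R^d,\ \rho>0).
\end{equation}
Then there are a set $\Omega$ and functions $u_m,v_m\geq0$ such that, for all $m\geq1$,
\begin{equation}\label{dom}
|\mu_m*(f-B_1f)|\lesssim u_m+v_m+\chi_{m\leq2M}\,\bar\mu_m*B_2f\qquad\text{outside }\Omega,
\end{equation}
and
$$|\Omega|\lesssim\|f\|_1,\qquad\sum_m\|u_m\|_1\lesssim\log M\,\|f\|_1,\qquad\|v_m\|_2^2\lesssim(m+M)^{-6}\|f\|_1.$$
\end{lemma}

We begin with the part which needs only the Fourier transform. By itself it gives Lemma \ref{key} with $M$ in place of $\log M$.

\begin{lemma}\label{fourier}
Let $f$ be as above, let $\nu$ be a density, and let $m\geq1$, $R\geq1$, $0<s\leq\frac12$. Then $\nu_m*B_s(f-B_1f)=u+v$, where
$$\|u\|_1\lesssim R^{-1}\|f\|_1,\qquad\|v\|_2^2\lesssim R^C2^{-m}\log(1/s)\,\|f\|_1.$$
The same holds with $B_s$ omitted and $\log(1/s)$ replaced by $2^M$.
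\end{lemma}

\begin{proof}
Let $u$ and $v$ be the contributions of $\nu''$ and $\nu'$ in \eqref{split}. The bound for $u$ is clear. Since
$$(1+2^m|\xi|)^{-n}\min(1,|\xi|)^2\lesssim2^{-m}(1+|\xi|)^{-n},$$
Plancherel's theorem gives
$$\|v\|_2^2\lesssim R^C2^{-m}\sum_{j\geq0}2^{-jn}(1+2^js)^{-2}\int_{|\xi|\leq2^j}|\hat f|^2.$$
The last integral is $O(\|B_{c2^{-j}}f\|_2^2)$, which is $O(2^{jn}\|f\|_1)$ by \eqref{growth}. This proves the first claim. The integral is also $O(2^{2^M}\|f\|_1)$, and using the better of the two bounds for each $j$ proves the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
We write $A\lessapprox B$ if $A\lesssim M^CB$. Let $K=M^{C_0}$, where $C_0\geq1$ will be chosen at the end. The exponents implicit in $\lessapprox$ will not depend on $C_0$.

For $m>2M$ we apply the second part of Lemma \ref{fourier} with $R=m^2$. For the $O(\log M)$ values of $m$ with $2^m\leq K$, we let $u_m$ be the left-hand side of \eqref{dom}. It remains to treat the radii $r=2^m$ with
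$$K<r\leq2^{2M}.$$
For these it is enough to estimate $|\mu_m*f|$, because $|\mu_m*B_1f|\lesssim\bar\mu_m*B_2f$. Call a function \emph{negligible} if its absolute value is at most $u+v$, where
\begin{equation}\label{negl}
\|u\|_1\lesssim M^{-1}\|f\|_1,\qquad\|v\|_2^2\lessapprox(K^{-1}+2^{-M})\|f\|_1.
\end{equation}

\smallskip\noindent\emph{Coordinates.}
After a finite smooth partition of unity and a rotation, we may assume that $\mu$ is supported on $\Gamma(T)$. Here $T\subset\R^n$ is a cube, $\Gamma(t)=(t,\psi(t))$ parametrizes $\Sigma$ on a neighbourhood of $3T$, and $\bar\mu$ is bounded below on $\Gamma(3T)$. A dyadic subcube of $T$ has \emph{size} $\alpha$ if its side is $\alpha$ times that of $T$.

Choose $\eps=M^{-C}$ so that $|\{t\in T:|\det\psi''(t)|\leq\eps\}|\lesssim M^{-1}$. Cut $T$ into equal dyadic cubes whose size is a small multiple of $\eps$. Call such a cube $T_1$ \emph{curved} if $|\det\psi''(t_1)|>\eps$ at some $t_1\in T_1$, and let $T_0$ be the union of the curved cubes. There are $\lessapprox1$ of them, and $|T\setminus T_0|\lesssim M^{-1}$.

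For a function $\eta\geq0$ on $\R^d\times T$, put
$$A[\eta](x)=\int_T\eta(x-r\Gamma(t),t)\,f(x-r\Gamma(t))\,dt.$$
We write $A[G]$ for $A[\chi_G]$. Then $|\mu_m*f|\lesssim A[1]$, and
\begin{equation}\label{mass}
\|A[\eta]\|_1=\int f(y)\int_T\eta(y,t)\,dt\,dy.
\end{equation}

For $0\leq i\leq M$, set
$$\alpha_i=2^{-2^{i+1}dM},\qquad w_i=\alpha_i^{10},\qquad P_iF(x)=\frac1{2w_i}\int_{-w_i}^{w_i}F(x+he_d)\,dh.$$
Note that $w_{i-1}=\alpha_i^5$. The decay of $\hat\mu$ gives
$$\|\mu_m*(f-P_Mf)\|_2^2\lesssim w_M^c\,2^{2^M}\|f\|_1\lesssim2^{-M}\|f\|_1.$$
So this term is negligible, and we are left with $P_MA[1]$.

\smallskip\noindent\emph{Light and heavy directions.}
Let $C_1$ be a large constant depending only on $\psi$ and $T$. For $1\leq i\leq M$ and $1\leq j\leq9$, define the plate
$$\Pi_{i,j}(t)=\{z:\ |z'|\leq\alpha_i^j,\ \ |z_d-\nabla\psi(t)\cdot z'|\leq C_1\alpha_i^{j+1}\},$$
and put
$$D(y,t)=\max_{i,j}\ \alpha_i^{-j-1}\int_{\Pi_{i,j}(t)}f(y+z)\,dz.$$
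This function does not depend on $m$. Split $\R^d\times T$ into the three sets
$$L=\{D\leq r^n/K\},\qquad Z_m=\{r^n/K<D\leq Kr^n\},\qquad H=\{D>Kr^n\}.$$
A pair $(y,t)$ lies in $Z_m$ for only $O(\log K)$ values of $m$. Hence, by \eqref{mass},
\begin{equation}\label{middle}
\sum_m\|P_MA[Z_m]\|_1\lesssim\log K\,\|f\|_1.
\end{equation}

Next we show that $P_MA[H]$ has small support. Given $z$, write
\begin{equation}\label{phase}
\phi(t)=r\bigl(\psi(t)-\psi(t-z'/r)\bigr)=\nabla\psi(t)\cdot z'+O(|z'|^2).
\end{equation}
If $P_MA[H](x)\neq0$, then $x=y+r\Gamma(t)+h_0e_d$ for some $(y,t)\in H$ and $|h_0|\leq w_M$. Let $i,j$ attain the maximum in $D(y,t)$, and put $w=\alpha_i^{j+1}\geq w_M$. The substitution $y+z=x+he_d-r\Gamma(s)$ has Jacobian $r^n$, and gives
$$z'=r(t-s),\qquad z_d=\phi(t)+h_0+h.$$
On $\Pi_{i,j}(t)$ we have $|z'|^2\leq w$. So by \eqref{phase}, this plate is covered as $s$ ranges over $3T$ and $|h|\leq Cw$. Therefore
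$$\frac1w\int_{|h|\leq Cw}\bar\mu_m*f(x+he_d)\,dh\gtrsim r^{-n}D(y,t)>K.$$
By the Hardy--Littlewood maximal theorem in the variable $x_d$, the function $P_MA[H]$ vanishes outside a set $\Omega_m$ of measure $O(\|f\|_1/K)$. We take $\Omega=\bigcup_m\Omega_m$. Since $K\geq M$, this has measure $O(\|f\|_1)$.

The set $L$ is too irregular in $t$ to be used directly. Write $L(y)$ for its section at $y$. For $0\leq i\leq M$, let $G_i$ be the set of $(y,t)\in\R^d\times T_0$ such that
\begin{equation}\label{good}
|J\cap L(y)|\geq|J|/M\quad\text{for every dyadic cube $J\ni t$ of size at least }\alpha_i.
\end{equation}
The sets $G_i$ decrease with $i$, and the section $G_i(y)$ is a union of dyadic cubes of size $\alpha_i$. Summing over the maximal cubes for which the inequality in \eqref{good} fails, we find that $|L(y)\setminus G_M(y)|\lesssim M^{-1}$. So $P_MA[L\setminus G_M]$ is negligible, and only $P_MA[G_M]$ remains.

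\smallskip\noindent\emph{Telescoping.}
Since $P_{i-1}A[G_i]\leq P_{i-1}A[G_{i-1}]$, we have
\begin{equation}\label{tele}
0\leq P_MA[G_M]\leq P_0A[1]+\sum_{i=1}^M(P_i-P_{i-1})A[G_i].
\end{equation}
Comparing convolution kernels, we see that
$$P_0A[1]\lesssim\bar\mu_m*B_{2w_0}f\lesssim\bar\mu_m*B_2f+|\bar\mu_m*B_{2w_0}(f-B_1f)|.$$
The last term is negligible by Lemma \ref{fourier} with $R=M$, because $\log(1/w_0)\lesssim M$ and $2^m>K$.

We claim that the sum in \eqref{tele} is also negligible. Fix $1\leq i\leq M$ and a curved cube $T_1$, and write $\alpha=\alpha_i$. We replace the characteristic function of $G_i(y)\cap T_1$ by
$$\eta(y,t)=\min\bigl(1,\ \alpha^{-2}\dist(t,\R^n\setminus(G_i(y)\cap T_1))\bigr).$$
The two differ on a fraction $O(\alpha)$ of each cube of size $\alpha$. By \eqref{mass}, the total $L^1$ error over all $i$ and $T_1$ is $O(2^{-M}\|f\|_1)$. There are $\lessapprox1$ choices of $i$ and $T_1$, so the claim will follow from
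\begin{equation}\label{l2}
\|(P_i-P_{i-1})A[\eta]\|_2^2\lessapprox(K^{-1}+2^{-M})\|f\|_1.
\end{equation}

\smallskip\noindent\emph{Proof of \eqref{l2}.}
Let $p$ be the one-dimensional convolution kernel of $P_i-P_{i-1}$, and let $\Theta=p*p$. With $t=(x'-y')/r$ we have
$$(P_i-P_{i-1})A[\eta](x)=r^{-n}\int f(y)\,\eta(y,t)\,p(x_d-y_d-r\psi(t))\,dy.$$
Thus the left-hand side of \eqref{l2} equals
\begin{equation}\label{form}
r^{-n}\iint f(y)f(y+z)\,I(y,z)\,dz\,dy,
\end{equation}
where
$$I(y,z)=\int\eta(y,t)\,\eta(y+z,t-z'/r)\,\Theta(z_d-\phi(t))\,dt.$$
This vanishes unless $|z|\lesssim r$.

Consider the convex set of $t\in T_1$ with $t-z'/r\in3T_1$. On this set, $\nabla\phi$ differs from $\psi''(t_1)z'$ by at most a small multiple of $\eps|z'|$, while $|\psi''(t_1)z'|\gtrsim\eps|z'|$. Hence there is a coordinate direction $a$ such that, throughout this set,
\begin{equation}\label{deriv}
|\partial_a\phi|\gtrapprox|z'|,\qquad|\partial_a^2\phi|\lesssim|z'|.
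\end{equation}

Suppose first that $|z'|>\alpha$. As $p$ has mean zero, $\Theta$ has a compactly supported primitive $\Xi$ with $\|\Xi\|_1\lesssim w_{i-1}=\alpha^5$. The cutoffs have Lipschitz constant $\alpha^{-2}$. One integration by parts in $t_a$, together with \eqref{deriv}, gives
$$|I(y,z)|\lessapprox\frac{\alpha^{-2}}{|z'|}\cdot\frac{\alpha^5}{|z'|}\leq\alpha.$$
By \eqref{growth}, these $z$ contribute $\lessapprox\alpha r^d\|f\|_1\leq2^{-M}\|f\|_1$ to \eqref{form}.

Now suppose that $|z'|\leq\alpha$. We will show that
\begin{equation}\label{near}
|I(y,z)|\lessapprox\sum_{j=1}^9\alpha^{-j-1}\,|\{t\in L(y):z\in\Pi_{i,j}(t)\}|.
\end{equation}
If we multiply the right-hand side by $f(y+z)$ and integrate in $z$, we get at most $9\int_{L(y)}D(y,t)\,dt\lesssim r^n/K$. So \eqref{near} will complete the proof of \eqref{l2}.

We have $|\Theta|\lesssim\Theta_4+\Theta_9$, where $\Theta_b$ is $\alpha^{-b-1}$ times the characteristic function of $[-2\alpha^{b+1},2\alpha^{b+1}]$. Fix $b\in\{4,9\}$, and let $j$ be the largest integer in $[1,b]$ with $|z'|\leq\alpha^j$. If $j=b$, put $\beta=\alpha$. If $j<b$, let $\beta$ be the power of two with $\alpha^{j+1}\leq\beta|z'|<2\alpha^{j+1}$. In both cases
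$$\alpha\leq\beta\leq1,\qquad\beta|z'|\leq2\alpha^{j+1}.$$

Let $J$ be a dyadic cube of size $\beta$ which contains a point $t_0\in G_i(y)\cap T_1$ with $\Theta_b(z_d-\phi(t_0))\neq0$. By \eqref{phase}, every $t\in J$ satisfies
$$|z_d-\nabla\psi(t)\cdot z'|\lesssim\alpha^{b+1}+|z'|^2+\beta|z'|\lesssim\alpha^{j+1}.$$
Thus $z\in\Pi_{i,j}(t)$ for all $t\in J$, if $C_1$ is large enough. Moreover,
$$\int_{J\cap T_1}\Theta_b(z_d-\phi(t))\,dt\lessapprox\alpha^{-j-1}|J|\leq M\alpha^{-j-1}|J\cap L(y)|.$$
The second inequality is \eqref{good}. The first is trivial if $j=b$. If $j<b$, we integrate first in $t_a$ and use \eqref{deriv} to bound the integral by $\lessapprox\beta^{n-1}/|z'|\lesssim\alpha^{-j-1}|J|$. Summing over the cubes $J$, which are disjoint, we obtain \eqref{near}.

\smallskip
We have shown that, outside $\Omega_m$, the function $|\mu_m*f|$ is bounded by a constant times the sum of $\bar\mu_m*B_2f$, $P_MA[Z_m]$, and a negligible function. Now choose $C_0$ so large that the second bound in \eqref{negl} is $O(M^{-6}\|f\|_1)$. There are at most $2M$ values of $m$ in question, so the lemma follows from \eqref{negl} and \eqref{middle}.
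\end{proof}

\section{Conclusion of the argument}

We now prove Theorem \ref{main}. By sublinearity and approximation in $L^1$, we may take $f$ to be a non-negative, bounded Borel function of compact support. By homogeneity, it suffices to show that
\begin{equation}\label{goal}
|\{S_qf>C\}|\lesssim\int\Phi_q(f).
\end{equation}

Let $M$ range over $M_0,2M_0,4M_0,\ldots$, and let $M(x)$ be the least such $M$ with $f(x)\leq2^{2^M}$. Put $\omega(M)=M^{1/q}$ if $q<\infty$, and $\omega(M)=\log M$ if $q=\infty$. Then
$$W(x)=\omega(M(x))f(x)$$
is comparable to $\Phi_q(f(x))$, and $W\geq f$. We are free to discard sets of measure $O(\|W\|_1)$.

We define disjoint sets $E_\kappa$, $\kappa\in\Z$, by downward induction. Write $E_{>\kappa}$ for the union of the sets already defined, and $E_{\leq\kappa}$ for its complement. Let $\mathcal Q_\kappa$ consist of the maximal dyadic cubes $Q$, of side $\ell(Q)\leq2^\kappa$, such that
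$$\int_{Q\setminus E_{>\kappa}}W>2^{\kappa n}\ell(Q).$$
Set $E_\kappa=\bigcup_{Q\in\mathcal Q_\kappa}Q\setminus E_{>\kappa}$. For large $\kappa$ there are no such cubes, so the induction can start. Let $E_{-\infty}$ be the complement of $\bigcup_\kappa E_\kappa$.

By construction, every dyadic cube with $\ell(Q)\leq2^{\kappa'}$ satisfies
$$\int_{Q\cap E_{\leq\kappa'-1}}W\leq2^{\kappa'n}\ell(Q).$$
Letting $\ell(Q)=2^{\kappa'}\to0$, we see that $W\leq1$ almost everywhere on $E_{-\infty}$. Taking instead $2^{\kappa'}=\max(2^{\kappa+1},\ell(Q))$, we obtain
\begin{equation}\label{stop}
\int_{E_{\leq\kappa}\cap\{|y-x|\leq\rho\}}W(y)\,dy\lesssim2^{\kappa n}\rho+\rho^d.
\end{equation}

Let $f_\kappa$ and $W_\kappa$ be the restrictions of $f$ and $W$ to $E_\kappa$. Let $f_{\kappa,M}$ be the restriction of $f_\kappa$ to $\{M(x)=M\}$.

For $Q\in\mathcal Q_\kappa$, the set $\bigcup_{k\leq\kappa}(Q+\supp\mu_k)$ has measure
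$$\lesssim\ell(Q)^d+\sum_{\ell(Q)\leq2^k\leq2^\kappa}2^{kn}\ell(Q)\lesssim2^{\kappa n}\ell(Q)\leq\int_QW_\kappa.$$
We discard all of these sets. On what remains, $\mu_k*f_\kappa=0$ whenever $k\leq\kappa$. So there
\begin{equation}\label{expand}
\mu_k*f=\mu_k*g_k+\sum_{\kappa<k}\sum_M\mu_k*(f_{\kappa,M}-B_{2^\kappa}f_{\kappa,M}),
\end{equation}
where $g_k=f_{-\infty}+\sum_{\kappa<k}B_{2^\kappa}f_\kappa$.

Let $h=\sum_\kappa B_{2^{\kappa+1}}W_\kappa$. Expanding the square and using \eqref{stop}, we have
\begin{equation}\label{h}
\|h\|_2^2\lesssim\sum_\kappa\int W_\kappa\,B_{2^{\kappa+2}}(W\chi_{E_{\leq\kappa}})\lesssim\|W\|_1.
\end{equation}
Hence $g=\lim_{k\to\infty}g_k$ also obeys $\|g\|_2^2\lesssim\|W\|_1$.

Consider the first term of \eqref{expand}. If $q=\infty$, it is at most $\sup_k\bar\mu_k*g$, and we apply the $L^2$ maximal estimate. If $q<\infty$, then $\mu$ has mean zero, so
$$\sum_k\|\mu_k*(g-g_k)\|_1\lesssim\sum_k\sum_{\kappa\geq k}2^{k-\kappa}\|f_\kappa\|_1\lesssim\|f\|_1,$$
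and we apply the $L^2$ estimate for $S_qg$. In either case Chebyshev's inequality shows that the contribution to \eqref{goal} is acceptable.

For the second term of \eqref{expand}, note that $f_{\kappa,M}(2^\kappa\,\cdot)$ satisfies the hypotheses of Lemma \ref{key}, by \eqref{stop}. We apply the lemma, undo the scaling, and discard all of the sets $\Omega$, whose total measure is $O(\|f\|_1)$. The second term is then $O(U_k+V_k+H_k)$. Here $U_k$ and $V_k$ are the sums of the resulting functions $u$ and $v$, and
$$H_k=\sum_M\omega(M)^{-1}H_{k,M},\qquad H_{k,M}=\omega(M)\sum_{m=1}^{2M}\bar\mu_k*B_{2^{k-m+1}}f_{k-m,M}.$$

Since $\log M\lesssim\omega(M)$, we have $\sum_k\|U_k\|_1\lesssim\|W\|_1$. Also
$$\|V_k\|_2\lesssim\sum_{m\geq1}\sum_M(m+M)^{-3}\|f_{k-m,M}\|_1^{1/2},$$
so $\sum_k\|V_k\|_2^2\lesssim\|f\|_1$ by the Cauchy--Schwarz inequality. As $q\geq2$, both of these contributions are acceptable.

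Finally, $\sum_MH_{k,M}\leq\bar\mu_k*h$. By \eqref{h} and the $L^2$ maximal estimate, we may discard the set where $\sup_k\bar\mu_k*h>1$. On the remaining set $H_k\leq1$ for all $k$, which finishes the case $q=\infty$. For $q<\infty$, H\"older's inequality gives $H_k^q\leq\sum_MM^{-1}H_{k,M}$ on this set, and
$$\int\sum_k\sum_MM^{-1}H_{k,M}\lesssim\sum_\kappa\sum_M\omega(M)\|f_{\kappa,M}\|_1\leq\|W\|_1.$$
One more application of Chebyshev's inequality gives \eqref{goal}. \qed

\section{Appendix: sharpness for finite $q$}

Here we prove Theorem \ref{sharp}. We construct a function whose projections are very singular in one set of directions and bounded in $L^2$ in another. The positive part of $\mu$ then misses it at most points, while the negative part does not. The function comes from the digit construction of Kakeya sets in \cite{keich}, and we spread it out by random translations, as in \cite{tao}.

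Let $\mu=\mu^+-\mu^-$, where $\mu^\pm$ are smooth probability densities compactly supported in
$$U^+=\{\theta\in S^n:-\theta_2/2<\theta_1<0\},\qquad U^-=\{\theta\in S^n:\theta_1>1/2,\ |\theta_2|<\theta_1/2\}.$$
Let $M$ be a large integer, and put
$$N=2^{dM},\qquad\delta=2^{-N},\qquad\eps=2^{-M}\delta.$$
Let $b_1,\ldots,b_N$ be independent and uniform in $\{0,1\}$, and set
$$Y=\sum_{i=1}^Nb_i2^{-i}\Bigl(e_1+\frac iNe_2\Bigr).$$
Let $F$ be the probability density of $\eps(Y+\delta Z)$, where $Z$ is uniform in the unit ball and independent of $Y$. Then $F\lesssim(\eps\delta)^{-d}\leq2^{CN}$.

Let $r=2^k$ with $-M<k\leq0$, and write $x=(r+\eps s)\theta$ with $\theta\in S^n$. The functions $\mu_k^\pm*F$ vanish unless $|s|\lesssim1$. In that region
$$|x-\eps Y|=r+\eps(s-Y\cdot\theta)+O(\eps\delta),$$
and $dx$ is comparable to $r^n\eps\,ds\,d\theta$. It follows that
\begin{equation}\label{proj}
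\mu_k^\pm*F(x)\lesssim(r^n\eps\delta)^{-1}\,\chi_{U^\pm}(\theta)\,\mathbf P(|Y\cdot\theta-s|\leq C\delta).
\end{equation}

Suppose that $\theta\in U^+$. Put $a=-\theta_1/\theta_2\in(0,\frac12)$ and $j=\lfloor aN\rfloor$. Then
$$Y\cdot\theta=\theta_2\sum_ib_i2^{-i}(i/N-a).$$
The sum over $i\leq j$ takes at most $2^j$ values, and the sum over $i>j$ is $O(2^{-j}/N)$. So the probability in \eqref{proj} is non-zero only for a set of $s$ of measure $O(N^{-1}+2^j\delta)=O(N^{-1})$. Thus
\begin{equation}\label{plus}
|\{\mu_k^+*F\neq0\}|\lesssim r^n\eps/N.
\end{equation}

Now consider $U^-$. Let $\Delta$ be the difference of two independent copies of $Y$. Squaring \eqref{proj} and integrating gives
\begin{equation}\label{energy}
\|\mu_k^-*F\|_2^2\lesssim(r^n\eps)^{-1}\,\delta^{-1}\,\mathbf E\,|\{\theta\in U^-:|\Delta\cdot\theta|\leq2C\delta\}|.
\end{equation}
The event $\Delta=0$ has probability $\delta$. Otherwise, let $i$ be the first place where the digits differ, and write $|\Delta_1|=l\delta$ with $l$ a positive integer. Counting the pairs of integers at distance $l$ in opposite halves of a dyadic interval, we see that a given $(i,l)$ occurs with probability at most $l2^i\delta^2$. The set of $\theta$ in \eqref{energy} then has measure $O(1/l)$.

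Furthermore $|\Delta_2-\frac iN\Delta_1|\leq2^{1-i}/N$, so on $U^-$ we have
$$|\Delta\cdot\theta|\geq\tfrac12\bigl(|\Delta_1|/2-2^{-i}/N\bigr).$$
The set of $\theta$ is therefore empty unless $l\lesssim1+2^{N-i}/N$. So the expectation in \eqref{energy} is
$$\lesssim\delta+\delta^2\sum_{i=1}^N2^i(1+2^{N-i}/N)\lesssim\delta,$$
and hence
\begin{equation}\label{minus}
\|\mu_k^-*F\|_2^2\lesssim(r^n\eps)^{-1}.
\end{equation}

Let $P=2^{nM}/\eps$. Choose $x_1,\ldots,x_P$ independently and uniformly in $[0,1]^d$, and put
$$f=\frac1P\sum_{p=1}^PF(\cdot-x_p),\qquad G=\frac1M\sum_{-M<k\leq0}\mu_k^-*f.$$
By independence and \eqref{minus},
$$\mathbf E\|\mu_k^-*f\|_2^2\leq1+P^{-1}\|\mu_k^-*F\|_2^2\lesssim1.$$
We may thus fix the points $x_p$ so that $\|G\|_2\lesssim1$. Since $\int G=1$ and $G$ is supported in a fixed ball, $G\gtrsim1$ on a set of measure $\gtrsim1$.

By \eqref{plus}, the functions $\mu_k^+*f$, $-M<k\leq0$, all vanish outside a set of measure $O(P\eps/N)=O(2^{-M})$. Outside this set, H\"older's inequality gives $S_qf\geq M^{1/q}G$. If $S_q$ were of weak type $\Phi(L)$, we would therefore have
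$$1\lesssim\int\Phi(CM^{-1/q}f)\lesssim M^{-1/q}\sup_{0<u\leq2^{CN}}\frac{\Phi(u)}u,$$
because $\int f=1$. But $\log\log2^{CN}\lesssim M$, so the right-hand side tends to zero as $M\to\infty$. This contradiction proves the theorem. \qed

\begin{thebibliography}{11}

\bibitem{christ}
M. Christ, \emph{Weak type $(1,1)$ bounds for rough operators}, Ann. of Math. \textbf{128} (1988), 19--42.

\bibitem{cs}
M. Christ, E. M. Stein, \emph{A remark on singular Calder\'on--Zygmund theory}, Proc. Amer. Math. Soc. \textbf{99} (1987), 71--75.

\bibitem{ck}
L. Cladek, B. Krause, \emph{Improved endpoint bounds for the lacunary spherical maximal operator}, Anal. PDE \textbf{17} (2024).

\bibitem{dr}
J. Duoandikoetxea, J. L. Rubio de Francia, \emph{Maximal and singular integral operators via Fourier transform estimates}, Invent. Math. \textbf{84} (1986), 541--561.

\bibitem{fail}
\emph{Failure of weak type $(1,1)$ for the lacunary spherical maximal operator}, preprint (2026), arXiv:2612.26394.

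\bibitem{keich}
U. Keich, \emph{On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$}, Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{stw}
A. Seeger, T. Tao, J. Wright, \emph{Singular maximal functions and Radon transforms near $L^1$}, Amer. J. Math. \textbf{126} (2004), 607--647.

\bibitem{sol}
A. A. Solyanik, \emph{On halo functions for differentiation bases}, Mat. Zametki \textbf{54} (1993), no. 6, 82--89.

\bibitem{stein}
E. M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.

\bibitem{tao}
T. Tao, \emph{A converse extrapolation theorem for translation-invariant operators}, J. Funct. Anal. \textbf{180} (2001), 1--10.

\bibitem{yano}
S. Yano, \emph{Notes on Fourier analysis. XXIX. An extrapolation theorem}, J. Math. Soc. Japan \textbf{3} (1951), 296--305.

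\end{thebibliography}
\end{document}
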